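# The Künneth formula for nearby cycles via a Godement resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Illusie deduced the Thom–Sebastiani theorem in étale cohomology from a Künneth formula for nearby cycles over general bases. Zheng's short proof of that formula rests on Gabber's bound for the cohomological dimension of Milnor tubes, and through it on proper base change and on Artin's theorem on joins of Hensel rings. We give a proof that needs none of these three results. The main point is that a flat étale sheaf on an affine scheme has a right resolution built from direct images of the constant sheaf under finite morphisms. In the last section we derive the Thom–Sebastiani theorem.

**Contents**

0. Introduction
1. Review of nearby cycles and base change
2. Interlude: a resolution of flat sheaves
3. The Künneth formula
4. Application to the Thom–Sebastiani theorem

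## 0. Introduction

For two isolated complex hypersurface singularities $f_1$ and $f_2$, the vanishing cohomology of $f_1(x_1)+f_2(x_2)$ is the tensor product of those of $f_1$ and $f_2$ [ST]. In positive characteristic the tensor product has to be replaced by a convolution, as Deligne proposed and Fu [F] proved for isolated singularities. Illusie [I3] treated arbitrary singularities and constructible coefficients by computing the nearby cycles of $f_1\times f_2$, whose base has dimension two.

Call a pair $(f,K)$ *$\Psi$-good* if $R\Psi_fK$ commutes with every change of base (1.2). The central result of [I3] is the following.

**Theorem.** *Let $\Lambda$ be a ring killed by an integer $n\ge1$, and let $S$ be a scheme. For $i=1,2$, let $f_i:X_i\to Y_i$ be a morphism of $S$-schemes, locally of finite type, and let $K_i$ be a complex of $\Lambda$-modules on $X_i$, of finite tor-dimension, such that $(f_i,K_i)$ is $\Psi$-good. Put $f=f_1\times_Sf_2$ and $K=K_1\boxtimes^LK_2$. Then $(f,K)$ is $\Psi$-good, and the Künneth map*
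$$c:R\Psi_{f_1}K_1\boxtimes^LR\Psi_{f_2}K_2\longrightarrow R\Psi_fK\tag{0.1}$$
*is an isomorphism.*

Illusie states it for $S$ and $\Lambda$ noetherian, $n$ invertible, schemes of finite type over $S$, and $K_i$ constructible ([I3], 2.3, 2.4). His proof combines Gabber's Künneth formula over a trait ([I1], 4.7), Orgogozo's modification theorem ([O], 2.1), and oriented cohomological descent.

The simplest earlier proof known to us is Zheng's ([I3], A.3). It covers the statement above, and also complexes that are only bounded above. Following ([SGA 5], III 1.6.4), Zheng factors $c$ locally into base change maps and projection maps. For the latter he quotes ([SGA 4½], Th. finitude, Appendice, 1.2 (a)), which applies to direct images of finite cohomological dimension. The morphisms in question are strict localizations, and for them this finiteness is a theorem of Gabber ([O], 3.1). Its proof uses a projective compactification, proper base change, and Artin's theorem on joins of Hensel rings ([A], 3.4).

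We keep Zheng's factorization, as well as Illusie's reduction to a common base. What we change is the proof of the projection formula, where the substance lies. The standard dévissage resolves a sheaf to the left, and needs an upper bound on cohomology to control the infinite resolution. We resolve to the right, so that the only bound needed is the vanishing of cohomology in negative degrees. The resolution is Godement's, with the disjoint union of the geometric points replaced by the spectrum of the product of their fields. The resulting projection formula (2.2) holds for every morphism of affine schemes and every coefficient ring. Beyond the definition of $R\Psi$ and the description of its stalks, the proof of the theorem then uses only the five textbook facts listed in 1.4.

Some related ideas should be credited. Constructible sheaves embed in finite direct images of constant sheaves by ([SGA 4], IX 2.14), and the corresponding right resolutions are used, for instance, in [O]. Lemma 2.1 is a counterpart that stays among flat sheaves and involves only the constant sheaf $\Lambda$, which is what the projection formula requires. Covering a scheme by the spectrum of a large product is a familiar device; compare the products of valuation rings in [BS]. The cohomological dimension of Milnor *fibres*, which we use in 3.1, is used in a similar way by Lu and Zheng ([LZ], §4.2).

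In §1 we fix notation. The projection formula is proved in §2, and the theorem in §3. In §4 we deduce the Thom–Sebastiani theorem ([I3], 4.5). There, as in [I3], $\Psi$-goodness over a trait is quoted from [O].

*Conventions.* Rings are commutative. Sheaves on schemes are étale sheaves of $\Lambda$-modules. We write $D_{tf}$ for the complexes of finite tor-dimension, that is, those isomorphic to a bounded complex of flat sheaves, and $D_{ctf}$ for the constructible ones among them. The inverse image of $K$ on $Z$ is written $K|Z$, or just $K$. In §§1–2 the ring $\Lambda$ is arbitrary.

## 1. Review of nearby cycles and base change

**1.1.** Let $f:X\to Y$ be a morphism of schemes. Deligne's vanishing topos $X\overleftarrow{\times}_YY$ has projections $p_1$ to $X$ and $p_2$ to $Y$, and receives a morphism $\Psi_f$ from $X$ with $p_1\Psi_f=\mathrm{id}$ and $p_2\Psi_f=f$ ([I2], §4). One puts $R\Psi_f=R(\Psi_f)_*$, and $R\Phi_fK$ is the cone of the canonical map $p_1^*K\to R\Psi_fK$.

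For a geometric point $x$ of $X$, let $f_{(x)}:X_{(x)}\to Y_{(x)}$ be the morphism between the strict localizations at $x$ and at its image. For $K\in D^+(X,\Lambda)$ put
$$\psi_xK=Rf_{(x)*}(K|X_{(x)}).$$
The points of the vanishing topos are the pairs $(x,t)$, with $t$ a geometric point of $Y_{(x)}$. They form a conservative family, because the topos is locally coherent ([I2], 2.5). Passing to the limit over the neighbourhoods of $(x,t)$ gives the usual formula (see [O])
$$(R\Psi_fK)_{(x,t)}=R\Gamma(X_{(x)}\times_{Y_{(x)}}Y_{(t)},K)=(\psi_xK)_t,\tag{1.1.1}$$
which is compatible with inverse images and cup products. The scheme in the middle is the *Milnor tube*, and $X_{(x)}\times_{Y_{(x)}}t$ is the *Milnor fibre*.

**1.2.** Let $(f':X'\to Y',K')$ be deduced from $(f,K)$ by a base change $g:Y'\to Y$, and let $\overleftarrow g$ be the induced morphism of vanishing topoi. The pair $(f,K)$ is *$\Psi$-good* if $\overleftarrow g^*R\Psi_fK\to R\Psi_{f'}K'$ is an isomorphism for every $g$. By (1.1.1), this means that
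$$g_{(x')}^*\psi_xK\longrightarrow\psi_{x'}K'\tag{1.2.1}$$
is an isomorphism for every $g$ and every geometric point $x'$ of $X'$, with image $x$ in $X$.

**1.3.** Let $(f,K)$ be $\Psi$-good. We note two consequences.

(i) *Every base change of $(f,K)$ is $\Psi$-good.* This follows from the transitivity of base change maps.

(ii) *The direct image $Rf_{(x)*}K$ commutes with every finite base change $Z\to Y_{(x)}$.* Indeed, $Z$ is a finite sum of strictly local schemes, so we may assume it is strictly local. Its residue field is purely inseparable over that of $Y_{(x)}$. Hence the finite $X_{(x)}$-scheme $X_{(x)}\times_{Y_{(x)}}Z$ has a single closed point, and is strictly local. Being a limit of étale $X\times_YZ$-schemes, it is a strict localization of $X\times_YZ$. So the assertion is a case of (1.2.1).

**1.4.** We shall use the following standard facts.

(a) The étale cohomology of affine schemes commutes with filtered colimits of sheaves and with cofiltered limits of schemes ([SGA 4], VII 3.3, 5.7, 5.8).

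(b) If $\pi$ is finite, then $R\pi_*=\pi_*$, and a stalk of $\pi_*N$ is the sum of the stalks of $N$ at the points of the geometric fibre ([SGA 4], VIII 5.5).

(c) A scheme of finite type and of dimension $\le d$ over a separably closed field has cohomological dimension $\le2d$ for torsion sheaves ([SGA 4], X; [M], VI 1.1).

(d) A flat module over a ring is a filtered colimit of finite free modules (Lazard [L]).

(e) Let $R\to F$ be a ring map, $\overline R$ the integral closure of $R$ in $F$, and $R'$ an étale $R$-algebra. Then $R'\otimes_R\overline R$ is the integral closure of $R'$ in $R'\otimes_RF$ ([Stacks], Tag 03GE).

## 2. Interlude: a resolution of flat sheaves

Let $B=\operatorname{Spec}R$ be an affine scheme. Let $\mathcal C$ be the smallest class of sheaves on $B$ that contains $\pi_*\Lambda$ for every finite $\pi:Z\to B$ and is stable under finite sums and filtered colimits. By 1.4 (b), its members are flat.

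**Lemma 2.1.** *Every flat sheaf $M$ on $B$ fits in an exact sequence*
$$0\to M\to G\to M'\to0$$
*with $G\in\mathcal C$ and $M'$ flat.*

*Proof.* For $b\in B$, let $k_b$ be an algebraic closure of the residue field. Put
$$F=\prod_{b\in B}k_b,\qquad g:P=\operatorname{Spec}F\to B,\qquad G=g_*g^*M.$$
The unit $M\to G$ acquires a retraction after applying $g^*$, namely the counit. As $g$ is surjective, $M\to G$ is split injective on every stalk. Its cokernel is therefore flat if $G$ is, and it remains to show that $G\in\mathcal C$.

*Step 1. The sheaf $g_*\Lambda$ belongs to $\mathcal C$.* Let $R_\alpha$ run through the finite $R$-subalgebras of $F$, and let $\pi_\alpha:\operatorname{Spec}R_\alpha\to B$. Let $R'$ be an étale $R$-algebra. Idempotents are integral, so by 1.4 (e) every idempotent of $R'\otimes_RF$ lies in one of the subrings $R'\otimes_RR_\alpha$. A section of $\Lambda$ over an affine scheme is a family of orthogonal idempotents indexed by $\Lambda$, almost all zero, with sum $1$. Hence $g_*\Lambda=\varinjlim\pi_{\alpha*}\Lambda$.

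*Step 2. The sheaf $g^*M$ is a filtered colimit of sheaves $\Lambda^r$, with $r$ finite.* Every element of $F$ is a unit times an idempotent. So the space $P$ is profinite, and its local rings are fields which are quotients of $F$. These fields are algebraically closed, since a monic polynomial of positive degree over $F$ has a root in $F$. Every étale morphism to $P$ is thus a local isomorphism, and étale sheaves on $P$ are just sheaves on the space $P$.

Sheaves of $\Lambda$-modules on this profinite space are equivalent to modules over $D=\Gamma(P,\Lambda)$: a module $H$ corresponds to the sheaf $V\mapsto1_VH$ on open and closed subsets. Taking the stalk at $p$ amounts to inverting the $1_V$ with $p\in V$, which turns $D$ into $\Lambda$. By compactness, every prime of $D$ survives in one of these localizations. Thus $g^*M$ corresponds to a flat $D$-module, and 1.4 (d) applies.

Since $g_*$ commutes with filtered colimits, the two steps give $G\in\mathcal C$. ∎

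**Proposition 2.2.** *Let $h:W\to B$ be a morphism of affine schemes, and let $L\in D^+(W,\Lambda)$ be such that $Rh_*L$ commutes with finite base change. Then, for every $M\in D_{tf}(B,\Lambda)$, the projection map*
$$\rho_M:Rh_*L\otimes^LM\longrightarrow Rh_*(L\otimes^Lh^*M)\tag{2.2.1}$$
*is an isomorphism.*

*Proof.* We may assume that $L\in D^{\ge0}$ and, by dévissage, that $M$ is a flat sheaf. Write $\rho^q_M:U^q(M)\to V^q(M)$ for the map induced on the $q$-th cohomology sheaves. Both sides vanish for $q<0$, and both commute with filtered colimits of flat sheaves by 1.4 (a).

Let $\pi:Z\to B$ be finite, and let $\pi':W\times_BZ\to W$ be its base change. By 1.4 (b),
$$Rh_*L\otimes\pi_*\Lambda=\pi_*\pi^*Rh_*L,\qquad L\otimes h^*\pi_*\Lambda=\pi'_*\pi'^*L.$$
These identifications turn $\rho_{\pi_*\Lambda}$ into $\pi_*$ of the base change map, as both are adjoint to the tensor product of the counits for $h$ and $\pi$. So $\rho_{\pi_*\Lambda}$ is an isomorphism, and hence so is $\rho_G$ for every $G\in\mathcal C$.

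Assume now that $\rho^{q-1}$ is an isomorphism for all flat sheaves. Lemma 2.1 gives a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
U^{q-1}(G)&\to&U^{q-1}(M')&\to&U^q(M)&\to&U^q(G)&\to&U^q(M')\\
\downarrow\wr&&\downarrow\wr&&\downarrow&&\downarrow\wr&&\downarrow\\
V^{q-1}(G)&\to&V^{q-1}(M')&\to&V^q(M)&\to&V^q(G)&\to&V^q(M').
\end{array}$$
The first four columns show that $\rho^q_M$ is injective. This holds for every flat sheaf, in particular for $M'$. The five lemma then shows that $\rho^q_M$ is an isomorphism, and we conclude by induction on $q$. ∎

## 3. The Künneth formula

From now on $\Lambda$ is killed by an integer $n\ge1$.

**Lemma 3.1.** *Let $f:X\to Y$ be locally of finite type, with fibres of dimension $\le d$. If $K$ has tor-amplitude in $[u,v]$ and $(f,K)$ is $\Psi$-good, then every $\psi_xK$ has tor-amplitude in $[u,v+2d]$.*

*Proof.* We check this on stalks. Let $t$ be the spectrum of a separable closure of the residue field at a point of $Y_{(x)}$, and let $Z$ be the reduced closure of that point. Then $Z_{(t)}=t$, so 1.3 (ii) gives
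$$(\psi_xK)_t=R\Gamma(Q,K),\qquad Q=X_{(x)}\times_{Y_{(x)}}t.$$
The scheme $Q$ is a cofiltered limit of affine schemes étale over $X\times_Yt$. By 1.4 (a) and (c), it has cohomological dimension $\le2d$.

For a $\Lambda$-module $N$, consider
$$R\Gamma(Q,K)\otimes^LN\longrightarrow R\Gamma(Q,K\otimes^LN).$$
This is an isomorphism if $N$ is free, and both sides always lie in $D^{\le v+2d}$. Every module is a quotient of a free one, so the five lemma and descending induction on the degree show that it is an isomorphism for all $N$. The right-hand side lies in $D^{[u,v+2d]}$, which proves the lemma. ∎

**3.2.** Take the situation of the introduction, with $X=X_1\times_SX_2$ and $Y=Y_1\times_SY_2$. The source of (0.1) is the tensor product of the inverse images of the $R\Psi_{f_i}K_i$ on $X\overleftarrow{\times}_YY$. Under the adjunction $(\Psi_f^*,R\Psi_f)$, the map $c$ corresponds to the external product of the counits $\Psi_{f_i}^*R\Psi_{f_i}K_i\to K_i$.

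**Theorem 3.3.** *For $i=1,2$, assume that $f_i$ is locally of finite type, that $K_i\in D_{tf}(X_i,\Lambda)$, and that $(f_i,K_i)$ is $\Psi$-good. Then $c$ is an isomorphism and $(f,K)$ is $\Psi$-good.*

*Proof. Step 1. The map $c$ is an isomorphism if $Y_1=Y_2=S$.*

Fix a geometric point $x$ of $X$. Let $q_i:X_{(x)}\to X_{i(x)}$ and $h_i:X_{i(x)}\to S_{(x)}$ be the localized morphisms, so that $h_1q_1=h_2q_2=f_{(x)}$. By (1.1.1), the stalk of $c$ at $(x,t)$ is the stalk at $t$ of the cup product
$$Rh_{1*}K_1\otimes^LRh_{2*}K_2\longrightarrow Rf_{(x)*}(q_1^*K_1\otimes^Lq_2^*K_2).$$
This map equals the composite
$$\begin{aligned}
Rh_{1*}K_1\otimes^LRh_{2*}K_2
&\xrightarrow{\ \alpha\ }Rh_{1*}(K_1\otimes^Lh_1^*Rh_{2*}K_2)\\
&\xrightarrow{\ \beta\ }Rh_{1*}(K_1\otimes^LRq_{1*}q_2^*K_2)\\
&\xrightarrow{\ \gamma\ }Rh_{1*}Rq_{1*}(q_1^*K_1\otimes^Lq_2^*K_2),
\end{aligned}\tag{3.3.1}$$
since both are adjoint to the tensor product of the counits for $h_1$ and $h_2$. Each of the three arrows is an isomorphism:

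- The arrow $\alpha$ is (2.2.1) for $h=h_1$, $L=K_1$ and $M=Rh_{2*}K_2$. The hypothesis on $L$ is 1.3 (ii). The hypothesis on $M$ is 3.1, applied to an open neighbourhood of the image of $x$ in $X_2$.
- The arrow $\beta$ is induced by (1.2.1) for $(f_2,K_2)$ and the base change $X_1\to S$.
- The arrow $\gamma$ is induced by (2.2.1) for $h=q_1$, $L=q_2^*K_2$ and $M=K_1$. The pair $(X\to X_1,K_2|X)$ is $\Psi$-good by 1.3 (i), so the hypothesis on $L$ again follows from 1.3 (ii).

*Step 2. The general case.*

Let $g:Y'\to Y$ be any morphism. Let $(f_i':X_i'\to Y',K_i')$ and $(f':X'\to Y',K')$ be the base changes to $Y'$, so that $X'=X_1'\times_{Y'}X_2'$. Consider the square
$$\begin{array}{ccc}
\overleftarrow g^*(R\Psi_{f_1}K_1\boxtimes^LR\Psi_{f_2}K_2)&\xrightarrow{\ \overleftarrow g^*c\ }&\overleftarrow g^*R\Psi_fK\\
\downarrow&&\downarrow\\
R\Psi_{f_1'}K_1'\boxtimes^L_{Y'}R\Psi_{f_2'}K_2'&\xrightarrow{\quad c'\quad}&R\Psi_{f'}K',
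\end{array}$$
whose vertical arrows come from base change. It commutes, because both composites are adjoint to the inverse image on $X'$ of the product of counits in 3.2. The left arrow is an isomorphism by hypothesis, and $c'$ is one by Step 1, applied with $S$ replaced by $Y'$.

Taking $g=\mathrm{id}$ shows that $c$ is an isomorphism. It follows that the right arrow is an isomorphism for every $g$. ∎

**Remark 3.4.** The assumptions that $\Lambda$ is torsion and that the $f_i$ are locally of finite type entered only through 3.1. If $\Lambda$ has finite weak dimension, for example if it is a field or $\mathbf Z$, every bounded complex lies in $D_{tf}$, and 2.2 extends to $M\in D^+$ by truncation. For such $\Lambda$, Lemma 3.1 can be omitted and the theorem holds for arbitrary morphisms $f_i$.

## 4. Application to the Thom–Sebastiani theorem

**4.1.** Let $k$ be a perfect field, and assume that $\Lambda$ is finite and $n$ is invertible in $k$. Let $A$ and $T$ be the henselizations of $\mathbf A^1_k$ and $\mathbf A^2_k$ at the origin. Let $\mathrm{pr}_1,\mathrm{pr}_2,a:T\to A$ be induced by the projections and the sum.

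Let $f_i:X_i\to A$ be of finite type and $K_i\in D_{ctf}(X_i,\Lambda)$. In this section $f:X\to T$ denotes the base change of $f_1\times_kf_2$ by $T\to A\times_kA$, and $K=(K_1\boxtimes^LK_2)|X$. For $N_i\in D_{tf}(X_i\overleftarrow{\times}_AA,\Lambda)$, the local convolution of ([I3], 4.1) is
$$N_1*^LN_2=R\overleftarrow a_*\bigl(\overleftarrow{\mathrm{pr}}_1^*N_1\otimes^L\overleftarrow{\mathrm{pr}}_2^*N_2\bigr).$$
Here $\overleftarrow{\mathrm{pr}}_i$ and $\overleftarrow a$ are the natural morphisms from $X\overleftarrow{\times}_TT$ to $X_i\overleftarrow{\times}_AA$ and to $X\overleftarrow{\times}_AA$.

**4.2.** We need two further published results.

(a) Let $Y$ be the spectrum of a field or of a discrete valuation ring, with $n$ invertible. If $h:Z\to Y$ is of finite type and $L\in D^b_c(Z,\Lambda)$, then $(h,L)$ is $\Psi$-good and $R\Psi_hL$ is constructible. By ([O], 2.1, 8.1) this holds after a modification of $Y$, and such a modification has a section. Over a field it is Deligne's local acyclicity theorem ([SGA 4½], Th. finitude, 2.16).

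(b) Let $Z\to Y$ be any morphism and $z$ a geometric point of $Z$. Then $Z_{(z)}\overleftarrow{\times}_YY=Z_{(z)}\overleftarrow{\times}_{Y_{(z)}}Y_{(z)}$. The projection $p_2$ from this topos to $Y_{(z)}$ has a canonical section $\sigma_z:t\mapsto(z,t)$, and $p_{2*}=\sigma_z^*$ ([I2], 1.11, 2.2, 2.3). We also write $\sigma_z$ for the resulting morphism to $Z\overleftarrow{\times}_YY$.

Let $x$ be a geometric point of $X$. The functor $R\overleftarrow a_*$ commutes with étale localization on $X$, hence, in the limit, with replacing $X$ by $X_{(x)}$. After this replacement $p_2\overleftarrow a=a_{(x)}p_2$. As in ([I3], 1.13), (b) therefore gives
$$\sigma_x^*R\overleftarrow a_*N=Ra_{(x)*}\sigma_x^*N\qquad(N\in D^+).\tag{4.2.1}$$

Let $x_i$ be the image of $x$ in $X_i$, and $y_i=f_i(x_i)$. For $M\in D^+(A_{(y_i)},\Lambda)$, the natural map
$$M_{y_i}\longrightarrow Ra_{(x)*}\mathrm{pr}_i^*M,\tag{4.2.2}$$
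whose source is the constant complex with value $M_{y_i}$, is an isomorphism. Indeed, by truncation and filtered colimits we may assume that $M$ comes from a constructible sheaf on an étale neighbourhood of $y_i$ in $\mathbf A^1_k$. In the coordinates $(\mathrm{pr}_i,a)$ on $\mathbf A^2_k$, the sum is a base change of $\mathbf A^1_k\to\operatorname{Spec}k$. So (4.2.2) is a map (1.2.1), and (a) applies.

**Theorem 4.3** ([I3], 4.5). *In $D_{ctf}(X\overleftarrow{\times}_AA,\Lambda)$ there are isomorphisms*
$$R\Psi_{f_1}K_1*^LR\Psi_{f_2}K_2\xrightarrow{\ \sim\ }R\Psi_{af}K,\tag{4.3.1}$$
$$R\Phi_{f_1}K_1*^LR\Phi_{f_2}K_2\xrightarrow{\ \sim\ }R\Phi_{af}K,\tag{4.3.2}$$
*induced by $c$ and compatible with the maps $R\Psi\to R\Phi$.*

*Proof.* Write $E_i\to\Psi_i\to\Phi_i$ for the triangle $p_1^*K_i\to R\Psi_{f_i}K_i\to R\Phi_{f_i}K_i$. By 4.2 (a) the pairs $(f_i,K_i)$ are $\Psi$-good, so by 3.1 all three terms have finite tor-dimension. Theorem 3.3, followed by base change to $T$, gives
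$$\overleftarrow{\mathrm{pr}}_1^*\Psi_1\otimes^L\overleftarrow{\mathrm{pr}}_2^*\Psi_2\xrightarrow{\ \sim\ }R\Psi_fK.$$
Since $\overleftarrow a\,\Psi_f=\Psi_{af}$, applying $R\overleftarrow a_*$ yields (4.3.1).

The complex $\sigma_{x_2}^*E_2$ is constant with value $(K_2)_{x_2}$. By (4.2.1) and (4.2.2), for $N\in D_{tf}(X_1\overleftarrow{\times}_AA,\Lambda)$ the complex $\sigma_x^*(N*^LE_2)$ is canonically constant, with value
$$N_{(x_1,y_1)}\otimes^L(K_2)_{x_2}.$$
Taking $N=E_1$ shows that the unit $p_1^*K\to R\overleftarrow a_*\overleftarrow a^*p_1^*K=E_1*^LE_2$ is an isomorphism. The Milnor tube at $(x_1,y_1)$ is $X_{1(x_1)}$, so $(\Phi_1)_{(x_1,y_1)}=0$. Taking $N=\Phi_1$ thus gives $\Phi_1*^LE_2=0$, and by symmetry $E_1*^L\Phi_2=0$. Consequently
$$p_1^*K\xrightarrow{\ \sim\ }\Psi_1*^LE_2,\qquad\Psi_1*^L\Phi_2\xrightarrow{\ \sim\ }\Phi_1*^L\Phi_2.$$
Convolving $E_2\to\Psi_2\to\Phi_2$ with $\Psi_1$ now gives a distinguished triangle
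$$p_1^*K\to R\Psi_{af}K\to\Phi_1*^L\Phi_2\to.$$
By 3.2, its first arrow is adjoint to the identity of $K$, so it is the canonical map. This proves (4.3.2).

Finally, $T$ is, through $a$, a limit of affine $A$-schemes of finite type with étale transition maps. Hence $(X,K)$ is a pro-étale localization of a pair $(X_0,K_0)$ with $X_0$ of finite type over $A$ and $K_0\in D_{ctf}(X_0,\Lambda)$. By (1.1.1), $R\Psi_{af}K$ is the inverse image of the nearby cycles of $K_0$. It lies in $D_{ctf}$ by 4.2 (a) and 3.1, and so does $R\Phi_{af}K$. ∎
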